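# A short proof of the trace theorem for maximally subelliptic Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Street proved the sharp trace theorem, with a linear right inverse, for Besov and Triebel–Lizorkin spaces adapted to weighted Hörmander vector fields near a non-characteristic boundary. We give a short proof starting from the definitions. It rests on a linear ODE, a summation lemma, and a one-dimensional Hardy inequality, and it also covers $p=1$. The same tools give Street's extension and density theorems, including the density endpoints that he left open.

## 1. Results

### Setting

Let $N$ be a smooth $n$-manifold with boundary, with a smooth positive density and a Hörmander filtration $\mathcal F$. Thus, on each relatively compact open set, there are finitely many vector fields $W_a$ with degrees $w_a\in\mathbb Z_{>0}$ that satisfy Hörmander's condition, and $\mathcal F_d$ is the $C^\infty$-module generated by those with $w_a\le d$.

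Let $\mathcal L_d$ be generated by the iterated brackets of total degree at most $d$. A *frame* is a finite, possibly redundant, list $(X_a,d_a)$ such that the $X_a$ with $d_a\le d$ generate $\mathcal L_d$ for every $d$. The brackets up to a sufficiently large degree form a frame. A differential operator has *degree $\le m$* if it is a sum of smooth multiples of products of the $W_a$ of total degree $\le m$. Any frame gives the same notion.

For $x\in\partial N$, let $\lambda(x)$ be the least $d$ for which $\mathcal L_d$ contains a field transverse to $\partial N$ at $x$. The point is *non-characteristic* if $\lambda$ is constant near it. The theorems concern only such boundary points, so we delete the others from $N$. The fields in $\mathcal L$ that are tangent to $\partial N$ restrict to a filtration $\mathcal L^\partial$ on $\partial N$.

For compact $K\subset N$, the symbol $\mathscr A^s(K)$ denotes either of the following spaces of [S1], whose definition is recalled in §2:

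- the Besov space $\mathscr B^s_{p,q}(K,\mathcal F)$, $1\le p,q\le\infty$, in which case we put $\bar q=q$;
- the Triebel–Lizorkin space $\mathscr F^s_{p,q}(K,\mathcal F)$, $1<p<\infty$, $1<q\le\infty$, in which case we put $\bar q=p$.

Write $\mathscr B^s_\partial(K)=\mathscr B^s_{p,\bar q}(K\cap\partial N,\mathcal L^\partial)$.

Fix an open set $\Omega\Subset N$ with $\lambda$ constant on $\overline\Omega\cap\partial N$. A *Dirichlet system* is a list $\mathbf P=(P_0,\dots,P_L)$ of differential operators on $\Omega$ such that $P_l$ has degree $\le l\lambda$ and $P_l(t^l)$ has no zero on $\Omega\cap\partial N$, for every boundary defining function $t$. This includes the systems of [S1]. There $P_l$ is a multiple of $T^l$, with $T$ transverse and a coefficient that does not vanish on the boundary, plus products of tangent fields and fewer than $l$ copies of $T$.

**Theorem 1 (trace theorem).**

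**(a)** *Let $P$ have degree $\le\kappa$ on $\Omega$. On the union of all the spaces $\mathscr A^s(K)$ with $K\subset\Omega$ compact and $s>\kappa+\lambda/p$, there is a unique linear map $\operatorname{Tr}_P$ that equals $Pu|_{\partial N}$ for $u\in C_c^\infty(\Omega)$ and is bounded*
$$\operatorname{Tr}_P:\mathscr A^s(K)\to\mathscr B_\partial^{s-\kappa-\lambda/p}(K).$$

**(b)** *Let $\mathbf P$ be a Dirichlet system, put $\operatorname{Tr}_{\mathbf P}=(\operatorname{Tr}_{P_l})_{l=0}^L$, and let $\Omega_1\Subset\Omega_2\Subset\Omega$ be open. There is a continuous linear map*
$$\mathscr C:\mathscr D'(\Omega_2\cap\partial N)^{L+1}\to\mathscr D_0'(N),$$
*independent of $s,p,q$, with the following properties. It maps $C^\infty(\Omega_2\cap\partial N)^{L+1}$ continuously into $C_c^\infty(\Omega)$. For every $s\in\mathbb R$ it is bounded*
$$\mathscr C:\prod_{l=0}^L\mathscr B_\partial^{s-l\lambda-\lambda/p}(\overline{\Omega_1})\to\mathscr A^s(\overline{\Omega_2}).$$
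*If $s>L\lambda+\lambda/p$, then $\operatorname{Tr}_{\mathbf P}\mathscr C=I$ on this product.*

**Theorem 2 (density).** *Let $1<p,q<\infty$, let $K\subset\Omega$ be compact, and let $u\in\mathscr A^s(K)$. If $s\le\lambda/p$, then $u$ lies in the closure of $C_c^\infty(\Omega\setminus\partial N)$ in $\mathscr A^s(\overline\Omega)$. If $L\lambda+\lambda/p<s\le(L+1)\lambda+\lambda/p$, then $u$ lies in this closure if and only if $\operatorname{Tr}_{\mathbf P}u=0$.*

**Theorem 3 (restriction and extension).** *Let $N$ be a closed, codimension-zero submanifold of a boundaryless manifold $M$, and let $\mathcal F$ be the restriction of a Hörmander filtration on $M$. Restriction is bounded $\mathscr A^s_M(K)\to\mathscr A^s_N(K\cap N)$ for every compact $K\subset M$. Given a compact $K\subset N$, an open $U\Subset M$ containing $K$, and $R\in\mathbb N$, there is one linear extension operator that is bounded $\mathscr A_N^s(K)\to\mathscr A_M^s(\overline U)$ for all $s>-R$ and all $p,q$.*

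### Previous work and what is new

Trace theorems for Hörmander vector fields go back to Derridj [D]. Later results include those of Danielli–Garofalo–Nhieu [DGN], Berhanu–Pesenson [BP] in step two, and Monti–Morbidelli [MM] for first-order Sobolev spaces in arbitrary step.

The general results are Street's, and his are the only proofs of them that I know. He proves:

- Theorem 1, with $p>1$ in (a) and in the identity $\operatorname{Tr}_{\mathbf P}\mathscr C=I$ [S1, Theorems 6.1 and 6.10];
- Theorem 2 with strict inequalities, leaving the endpoints open [S1, Theorem 6.11 and Remark 3.12];
- Theorem 3, with an extension operator for $p>1$ and bounded ranges of $s$ [S1, Theorem 5.7].

Apart from these additional cases, what is new is the proof. Street's argument extends kernels across the boundary by a covering construction, uses a composition calculus for kernels and the function-space theory of [S3], and estimates traces by Peetre maximal functions. None of that is needed here. We write a distribution as a sum of smooth pieces, and restrict, lift or reflect each piece in a boundary layer of thickness $2^{-j\lambda}$. In that layer the vector fields can be replaced by product fields, so the estimates become one-dimensional. A single ODE lemma gives both this replacement and the decomposition.

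Only definitions are taken from [S1]. The external results used are the metric facts (G1)–(G3) below, on which [S1] also relies, the scalar Hardy–Littlewood maximal theorem, and Riesz–Thorin interpolation.

Several ideas are borrowed. Averaging along flows, absorbing off-diagonal terms, and comparing interior with boundary fields occur in [S1, S3]. One-sided kernels were used by Rychkov [R]. Taking traces through decompositions follows Frazier–Jawerth [FJ]. The formula for the right inverse is classical [T] and is also used in [S1]. The reflection is Stein's [St, Chapter VI].

## 2. Definitions and first properties

In each argument we fix generators $W$ on a relatively compact open set containing all the compact sets involved.

### Geometry

The control distance is the infimum of those $\delta$ for which two points are joined in unit time by a path with velocity $\sum c_a\delta^{w_a}W_a$, where $\sum c_a^2<1$. Let $\rho$ be its minimum with $1$, and let $B(x,\delta)$ be the $\rho$-balls.

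The following facts hold uniformly for $x$ in a compact set and $\delta$ small. They are due to Nagel–Stein–Wainger [NSW] in the interior, and to Street [S2, Theorem 5.5 and §6] up to the non-characteristic boundary.

**(G1)** The metric $\rho$ induces the manifold topology. Replacing $W$ by another list with the same $\mathcal L$ gives a locally bi-Lipschitz equivalent metric.

**(G2)** For any frame,
$$|B(x,\delta)|\approx\Lambda(x,\delta):=\max_{a_1,\dots,a_n}\big|\det\big(\delta^{d_{a_1}}X_{a_1},\dots,\delta^{d_{a_n}}X_{a_n}\big)(x)\big|.$$

**(G3)** There is a smooth embedding $\Psi:[0,1)^n\to B(x,C\delta)$ with $\Psi(0)=x$ such that the fields $\Psi^*(\delta^{w_a}W_a)$ are uniformly bounded in every $C^k$. At each point, some $n$ of their brackets of uniformly bounded length have determinant uniformly bounded away from zero.

By (G2), balls centred in a compact set are doubling. Also, for some $m_0$ and all $0<\delta\le1$,
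$$|g(x)|\lesssim\frac1{|B(x,\delta)|}\sum_{|\alpha|\le m_0}\int_{B(x,C\delta)}|(\delta^wW)^\alpha g|.\tag{1}$$
Indeed, it suffices to treat small $\delta$. The fields $\Psi^*(\delta^{d_a}X_a)$ are bounded, so the Jacobian of $\Psi$ at $z$ is $\gtrsim\Lambda(\Psi(z),\delta)\approx|B(x,\delta)|$. Now apply the Euclidean inequality $|v(0)|\lesssim\sum_{|\gamma|\le n}\|\partial^\gamma v\|_{L^1([0,1)^n)}$ to $v=g\circ\Psi$, and express the coordinate derivatives through the brackets in (G3).

### The spaces

Let $\mathscr D_0$ consist of the functions in $C_c^\infty(N)$ that are *flat* at $\partial N$, meaning that they vanish there to infinite order. Its dual is $\mathscr D_0'$.

Sequences are indexed by $j\ge0$, with zero terms for $j<0$ unless stated otherwise. Operations on sequences are termwise. Put $\mathcal V=\ell^q(L^p)$ in the Besov case and $\mathcal V=L^p(\ell^q)$ in the Triebel–Lizorkin case, and write
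$$\|f\|_s=\|(2^{js}f_j)_j\|_{\mathcal V},\qquad \Sigma f=\sum_jf_j.$$

A *scaled operator of weight $m\in\mathbb Z_{\ge0}$* is a sequence $A_j=2^{-jm}P$, where $P$ has degree $\le m$. Weights add under composition and are preserved by the formal transpose $\top$. The *letters* are
$$Z^0_j=2^{-j},\qquad Z_j^a=2^{-jw_a}W_a\quad(a\ge1).$$
A word $Z^\alpha$ in the letters has weight at least its length $|\alpha|$.

A sequence $E$ of integral operators is *pre-elementary on $K$* if its kernels are smooth, supported in $K\times K$, flat at $y\in\partial N$, and satisfy
$$|Z^\alpha_{j,x}Z^\beta_{j,y}E_j(x,y)|\le C_{\alpha\beta m}\frac{(1+2^j\rho(x,y))^{-m}}{|B(x,2^{-j}+\rho(x,y))|}\quad\text{for all }\alpha,\beta,m.\tag{2}$$
Flatness permits integration by parts in $y$. Thus (2) says that the kernel of $AEA'$ obeys the same size bound for all scaled operators $A,A'$.

The *elementary* sequences on $K$ form the largest class of pre-elementary sequences on $K$ each of whose members can be written
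$$E=\sum_{a,b\ge0}Z^aE^{ab}(Z^b)^\top\tag{3}$$
with all $E^{ab}$ in the class. A *resolution of $\psi\in C_c^\infty(N)$* is an elementary sequence $D$ with $\sum_jD_jf=\psi f$ for all smooth $f$.

The space $\mathscr A^s(K)$ consists of the $u\in\mathscr D_0'$ supported in $K$ such that $\|Eu\|_s<\infty$ for every elementary $E$. Its norm is $\|Du\|_s$, where $D$ is a resolution of a function equal to $1$ near $K$. We prove below that resolutions exist and give equivalent norms.

In [S1] one also takes a supremum over the sequences drawn from a bounded set of elementary operators. This gives the same space. Indeed, the constant in Proposition 5(a) below depends on $E$ only through finitely many bounds (2) for $E$ and its iterated decompositions (3), and these are uniform on such a set.

**Lemma 1.**

**(a)** *Let $\mathcal C$ be a class of pre-elementary sequences on $K$. Suppose each member is a finite sum $\sum AEA'$ with $E\in\mathcal C$ and $A,A'$ of positive weight. Then every finite sum $\sum AEA'$ with $E\in\mathcal C$ and arbitrary scaled $A,A'$ is elementary. In particular, elementary sequences are closed under sums and under $E\mapsto AEA'$.*

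**(b)** *For each $R$, an elementary $E$ on $K$ can be written, with elementary $E^\alpha,\widetilde E^\alpha$ on $K$, as*
$$E=\sum_{|\alpha|=R}Z^\alpha E^\alpha=\sum_{|\alpha|=R}\widetilde E^\alpha(Z^\alpha)^\top.$$

**(c)** *If $E$ is pre-elementary, then $\|Ef\|_s\lesssim\|f\|_s$ for sequences $f$.*

**(d)** *If $E$ is elementary and $f$ is a smooth function, then $E_jf=O(2^{-jR})$ in every $C^k$, for every $R$. Each bound involves finitely many derivatives of $f$. The same holds for $E_j^\top f$ if $f$ is flat at $\partial N$.*

*Proof.* (a) By moving coefficients to the right, we can write any operator of positive weight as $\sum_aZ^aA^a$ with $A^a$ scaled. By transposition it can also be written $\sum_b\widetilde A^b(Z^b)^\top$. Hence the class of all the indicated sums satisfies (3).

(b) Iterate (3) and use (a).

(c) Let $k_j$ be the right side of (2) with $m=1$, restricted to $K\times K$. By doubling, $k_j$ is symmetric up to constants. Summing over dyadic annuli gives $\int k_j(x,y)|g(y)|\,dy\lesssim\mathcal Mg(x)$, where $\mathcal M$ is the centred maximal operator. So these operators are uniformly bounded on $L^\infty$ and $L^1$, hence on $L^p$. This settles the Besov case.

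For $1<p<\infty$, the inequality $\sup_jk_j|f_j|\lesssim\mathcal M(\sup_j|f_j|)$ gives boundedness on $L^p(\ell^\infty)$. Symmetry and duality give $L^p(\ell^1)$, and interpolation gives $L^p(\ell^q)$.

(d) By (b) and the $L^\infty$ bound, $\|E_jf\|_\infty\lesssim2^{-jR}\|f\|_{C^R}$. If $f$ is flat, transposing the first formula in (b) gives the same bound for $E_j^\top f$. Every differential operator locally has some finite degree $m$, so by (a) applying it costs only a factor $2^{jm}$. ∎

By (a), (G1) and (G2), the elementary class does not depend on $W$. By (d), smooth compactly supported functions belong to all the spaces. If $D$ resolves $\psi$ and $\zeta\in\mathscr D_0$, then (d) shows that $\sum D_j^\top\zeta$ converges in $\mathscr D_0$, necessarily to $\psi\zeta$. Therefore $\sum D_ju=\psi u$ for every $u\in\mathscr D_0'$.

## 3. Flows and resolutions

Near a compact set on whose boundary points $\lambda$ is constant, there is an *adapted* frame $X_0,\dots,X_r$. This means that $X_0=T$ has degree $\lambda$ and points strictly inward, while the other fields are tangent to $\partial N$. To get one, construct $T$ by a partition of unity and adjoin it to any frame. Fields of degree below $\lambda$ are already tangent, and from each other field we subtract a multiple of $T$. The forward flows of an adapted frame stay in $N$.

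Give the variable $t_a$ weight $d_a$. Call a smooth matrix $G(t,x)$ *graded* if each $G_{ab}$ is a finite sum of terms $t^\gamma c(t,x)$ with $c$ smooth and $\sum_i\gamma_id_i\ge d_b-d_a$. Products of graded matrices are graded. So are inverses, by Cramer's rule: each term of the minor omitting row $b$ and column $a$ has weight at least $d_b-d_a$.

Write $Xf$ for the column $(X_af)_a$.

**Lemma 2.** *For each $i$ there is an invertible graded matrix $G(t_i,x)$, with $G(0,x)=I$, such that*
$$(Xf)\circ e^{t_iX_i}=G\,X(f\circ e^{t_iX_i}).\tag{4}$$
*Put $\Gamma_t=e^{t_rX_r}\circ\cdots\circ e^{t_0X_0}$ and $F(t,x)=f(\Gamma_tx)$. For small $t$ with all $t_a\ge0$, each of the columns $(Xf)\circ\Gamma_t$, $XF$ and $\partial_tF$ is obtained from each other by a graded matrix independent of $f$.*

*Proof.* We have $[X_i,X_a]=\sum_bC_{ab}X_b$, with $C_{ab}=0$ when $d_b>d_a+d_i$. The column of pulled-back fields $X(\sigma)=(e^{\sigma X_i})^*X$ satisfies
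$$\partial_\sigma X(\sigma)=(C\circ e^{\sigma X_i})\,X(\sigma).$$
So (4) holds with $G$ the fundamental matrix of this linear system. Differentiating the system shows that $\partial_\sigma^kG_{ab}(0,x)=0$ when $d_b>d_a+kd_i$. By Taylor's theorem, $G$ is graded.

Iterating (4) relates $(Xf)\circ\Gamma_t$ to $XF$. Differentiating $F$ in $t_a$ inserts $X_a$ next to the $a$-th flow. Moving it through the earlier flows by (4) relates $\partial_tF$ to $XF$. Both matrices are graded and equal $I$ at $t=0$, so they have graded inverses for small $t$. ∎

We need a Schwartz function $\varphi$ on $\mathbb R$ with
$$\operatorname{supp}\varphi\subset[2,\infty),\qquad\int\varphi=1,\qquad\int\sigma^k\varphi(\sigma)\,d\sigma=0\quad(k\ge1).\tag{5}$$
To construct it, expand the entire function
$$\Phi(z)=\prod_{k\ge1}\frac{1-2^{-k}z}{1-2^{-k}}=\sum_{i\ge0}c_iz^i.$$
Take $\varphi_0\in C_c^\infty(2,4)$ of integral $1$, and put $\varphi(\sigma)=\sum_ic_i2^{-i}\varphi_0(2^{-i}\sigma)$. The $c_i$ decay faster than any exponential, so $\varphi$ is Schwartz. Its $k$-th moment is $\Phi(2^k)\int\sigma^k\varphi_0$, which gives (5).

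**Proposition 3.** *If $U\subset N$ is open, every $\psi\in C_c^\infty(U)$ has a resolution that is elementary on a compact subset of $U$.*

*Proof.* By a partition of unity, assume that $U$ carries an adapted frame. In the interior any frame will do. Fix a small $\varepsilon>0$, write $\delta=2^{-j}$, and substitute $t_a=\delta^{d_a}z_a$.

An *amplitude* $\omega$ is a finite sum of terms
$$\delta^m c(t,x)\,\varsigma_0(z_0)\cdots\varsigma_r(z_r),\qquad m\in\mathbb Z_{\ge0}.$$
Here $c$ is smooth on $[0,\infty)^{r+1}\times N$ and supported in $[0,\varepsilon]^{r+1}\times\operatorname{supp}\psi$, each $\varsigma_a$ is Schwartz and supported in $[0,\infty)$, and none of these data depends on $j$. Call $\omega$ *cancelling* if, in each term, some $\varsigma_a$ has all moments zero. With $F=f(\Gamma_tx)$, define
$$I[\omega]_jf(x)=\int F\,\omega\,dz.$$

Both classes of amplitudes are preserved by differentiation in $z$ or $x$, and by multiplication by $\delta$, by $z_a$, or by smooth functions of $(t,x)$. They are therefore preserved by multiplication by $\delta^{d_a-d_b}G_{ab}$ when $G$ is graded. Put $X_a^\delta=\delta^{d_a}X_a$. By Lemma 2, under the integral we may exchange the three kinds of derivatives
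$$(X_a^\delta f)\circ\Gamma_t,\qquad X_a^\delta F,\qquad\partial_{z_a}F\tag{6}$$
for combinations of one another, without leaving either class. We also have
$$\int(\partial_{z_a}F)\,\omega\,dz=-I[\partial_{z_a}\omega]f,\qquad
\int(X_a^\delta F)\,\omega\,dz=X_a^\delta I[\omega]f-\delta^{d_a}I[X_a\omega]f.\tag{7}$$
It follows that $A\,I[\omega]\,A'$ is again of the form $I[\omega']$, for all scaled $A,A'$.

*Every $I[\omega]$ is pre-elementary.* Extend the vector fields smoothly across $\partial N$. They span the tangent space, so $t\mapsto\Gamma_tx$ is a submersion for small $t$. Hence $I[\omega]_j$ has a smooth kernel. For $x\in N$ the kernel vanishes when $y\notin N$, so it is flat at $y\in\partial N$. Its support lies in a fixed compact subset of $U\times U$.

By (G1), $\rho(x,\Gamma_tx)\lesssim\delta\sum_az_a^{1/d_a}$. Thus, for every $m$,
$$\int|I[\omega]_j(x,y)|\,(1+\rho(x,y)/\delta)^m\,dy\lesssim1.$$
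The same holds for all scaled derivatives of the kernel, since they have the same form. Applying (1) in $y$ gives
$$|I[\omega]_j(x,y)|\lesssim|B(y,\delta)|^{-1}(1+\rho(x,y)/\delta)^{-m},$$
and likewise for the derivatives. Since $m$ is arbitrary, doubling turns this into (2).

*If $\omega$ is cancelling, $I[\omega]$ is elementary.* The primitive of a Schwartz function supported in $[0,\infty)$ with all moments zero has the same properties. Hence $\omega=\sum_a\partial_{z_a}\omega_a+\delta\omega'$ with cancelling $\omega_a,\omega'$. By (6) and (7), $I[\omega]$ is a finite sum of terms $A\,I[\omega'']$, and also a finite sum of terms $I[\omega'']\,A$, where $\omega''$ is cancelling and $A\in\{\delta,X_0^\delta,\dots,X_r^\delta\}$. Apply one expansion after the other and use Lemma 1(a).

*The resolution.* Take a cutoff $\eta(t)$ with $\eta(0)=1$, and put
$$H_j=I\Big[\psi(x)\eta(t)\prod_a\varphi(z_a)\Big]_j\qquad(j\ge-1).$$
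Then $H_jf\to\psi f$ for smooth $f$. The sequence $(H_j-H_{j-1})_{j\ge0}$ has amplitude
$$\psi\eta\Big(\prod_a\varphi(z_a)-\prod_a2^{-d_a}\varphi(2^{-d_a}z_a)\Big).$$
Changing one factor at a time and using (5) shows that this is cancelling. The pre-elementary sequence $E=(H_{-1},0,0,\dots)$ is elementary because $E=Z^0EZ^0$. Adding the two sequences gives the resolution $D_0=H_0$, $D_j=H_j-H_{j-1}$ for $j\ge1$. ∎

## 4. Summing smooth pieces

Let $\mathcal S^s(K)$ be the space of sequences $f$ of smooth functions supported in $K$ such that $\|Af\|_s<\infty$ for every scaled $A$. These seminorms define its topology. We omit $K$ when the supports are clear.

**Lemma 4.** *Let $f\in\mathcal S^s(K)$ and let $A$ have weight $m>-s$. Then $\Sigma Af$ converges in $\mathscr D_0'$ and belongs to $\mathscr A^s(K)$. More precisely, fix an integer $R>|s|$ and put*
$$\epsilon=\min(m+s,R-s),\qquad[f]_A=\|f\|_s+\sum_{|\beta|=R}\|(Z^\beta)^\top Af\|_s.$$
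*For every elementary $E$ and every $l\in\mathbb Z$,*
$$\big\|\big(E_k(Af)_{k+l}\big)_k\big\|_s\le C_E\,2^{-\epsilon|l|}[f]_A.\tag{8}$$

In particular, we may take $A=1$ when $s>0$.

*Proof.* Write $A_j=2^{-jm}P$. Since $\|f_j\|_p\le2^{-js}\|f\|_s$, the series $\sum2^{-jm}f_j$ converges in $L^p$. Applying $P$ gives convergence of $\Sigma Af$.

Shifts satisfy $\|(f_{k+l})_k\|_s\le2^{-ls}\|f\|_s$. For $l\ge0$, use
$$E_k(Af)_{k+l}=2^{-lm}(EA)_kf_{k+l}.$$
For $l<0$, use Lemma 1(b) to write
$$E_k(Af)_{k+l}=\sum_{|\beta|=R}2^{lm_\beta}\,\widetilde E_k^\beta\big((Z^\beta)^\top Af\big)_{k+l},$$
where $m_\beta\ge R$ is the weight of $Z^\beta$. In both cases Lemma 1(c) gives (8). Summing over $l$ gives $\|E\Sigma Af\|_s\lesssim[f]_A$. ∎

**Proposition 5.** *Let $u\in\mathscr A^s(K)$, and let $D$ resolve a function equal to $1$ near $K$.*

**(a)** *For every elementary $E$, $\|Eu\|_s\le C_E\|Du\|_s$.*

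**(b)** *The smooth functions $u_J=\sum_{j\le J}D_ju$ tend to $u$ in $\mathscr A^{s'}$ for every $s'<s$, and in $\mathscr A^s$ if $q<\infty$. We can choose $D$ so that their supports lie in a fixed compact subset of any given neighbourhood of $K$.*

*Proof.* Fix $R>|s|$ and write $D=\sum_{|\alpha|=R}Z^\alpha E^\alpha$. The quantity
$$|u|_*=\sum_\alpha[E^\alpha u]_{Z^\alpha}$$
is a finite sum of seminorms $\|E'u\|_s$ with $E'$ elementary, so it is finite.

In the expansion $E_ku=\sum_lE_kD_{k+l}u$, estimate the terms with $|l|\le J$ by Lemma 1(c) and the others by (8). With $\epsilon=R-|s|$, this gives
$$\|Eu\|_s\le C_{E,J}\|Du\|_s+C_E2^{-\epsilon J}|u|_*.$$
Sum this inequality over the finitely many $E'$ and take $J$ large. The last term is absorbed, so $|u|_*\lesssim\|Du\|_s$. Substituting back proves (a).

For (b), apply Lemma 4 to
$$u-u_J=\sum_\alpha\Sigma Z^\alpha(\mathbf 1_{j>J}E^\alpha u).$$
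The tails tend to zero in $\mathcal S^{s'}$ geometrically. If $q<\infty$, they tend to zero in $\mathcal S^s$ by dominated convergence. Proposition 3 gives the statement about supports. ∎

Thus all resolutions give equivalent norms, and the following maps are continuous:
$$\begin{aligned}
E&:\mathscr A^s\to\mathcal S^s&&(E\text{ elementary}),\\
\Sigma A&:\mathcal S^s\to\mathscr A^s&&(A\text{ of weight}>-s),\\
P&:\mathscr A^s\to\mathscr A^{s-m}&&(P\text{ of degree}\le m).
\end{aligned}\tag{9}$$
The last line follows from $\|EPu\|_{s-m}=\|(EA)u\|_s$, where $A_j=2^{-jm}P$.

## 5. The boundary layer

Let $Y\Subset\partial N$ be open, with $\lambda$ constant on $\overline Y$, and take an adapted frame near $\overline Y$. After multiplying $T$ by a small constant, the map $(x,t)\mapsto e^{tT}x$ identifies $Y\times[0,1]$ with a collar, as thin as we wish. The density there is comparable to $dx\,dt$. Put
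$$h_j=2^{-j\lambda}.$$

Let $V_0=\partial_t=T$. For $a\ge1$, let $V_a$ be $X_a|_{\partial N}$, extended independently of $t$. Give $V_a$ degree $d_a$.

A combination $\sum c_aX_a$ is tangent to $\partial N$ exactly when $c_0=0$ there. Hence $V_1,\dots,V_r$ generate $\mathcal L^\partial$ and span the tangent space of the boundary. So §§2–4 apply on $\partial N$. We write $\mathcal S^s_\partial$ for its sequence spaces, based on $\ell^{\bar q}(L^p)$, and $A^\flat$ for its scaled operators. Since $\partial_t$ commutes with the $V_a$, a scaled operator for the list $V$ is a sum of smooth multiples of operators $(h_j\partial_t)^iA^\flat_j$.

**Lemma 6.** *An operator of degree $\le m$ for either of the lists $X$, $V$ can be written as finite sums*
$$\sum_{k\ge0}t^kP^{(k)}\qquad\text{and}\qquad\sum_{k\ge0}\widetilde P^{(k)}\circ t^k,$$
*where $P^{(k)}$ and $\widetilde P^{(k)}$ have degree $\le m+k\lambda$ for the other list.*

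*Proof.* At boundary points, (4) for the flow of $T$ reads $X=GV$, with $G$ and $G^{-1}$ graded. Substitute this relation or its inverse into each word, and count a factor $t$ as having degree $-\lambda$. Every resulting product has total degree $\le m$. Now move the factors $t$ to the left or to the right, using
$$[X_0,t]=[V_0,t]=1,\qquad[X_a,t]=c_at,\qquad[V_a,t]=0\quad(a\ge1),$$
where $c_a$ is smooth by tangency. None of these moves raises the total degree. ∎

In scaled form, an operator $A$ of weight $m$ for one list satisfies
$$A_j=\sum_k(t/h_j)^kA_j^{(k)}=\sum_k\widetilde A_j^{(k)}\circ(t/h_j)^k,\tag{10}$$
where $A^{(k)}$ and $\widetilde A^{(k)}$ have weight $m+k\lambda\ge m$ for the other list. In particular, **on the layer $|t|\le h_j$, scaled $X$-derivatives and scaled $V$-derivatives control each other pointwise.**

**Lemma 7.** *For every $s\in\mathbb R$ and $\phi\in C_c^\infty([0,1))$, the following maps are continuous, where boundary supports lie in a fixed compact subset of $Y$:*
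$$\begin{aligned}
\mathcal S^s&\to\mathcal S_\partial^{s-\lambda/p},&f&\mapsto f|_{\partial N},\\
\mathcal S_\partial^{s-\lambda/p}&\to\mathcal S^s,&g&\mapsto L_\phi g:=\big(\phi(t/h_j)g_j(x)\big)_j.
\end{aligned}$$

*Proof.* We first show that, for nonnegative $F_j(x,t)$ and $G_j(x)$,
$$\big\|\big(h_j^{-1/p}\mathbf 1_{[0,h_j]}(t)G_j\big)_j\big\|_{\mathcal V}\lesssim\|G\|_{\ell^{\bar q}(L^p(Y))},\tag{11}$$
$$\Big\|\Big(h_j^{1/p-1}\int_0^{h_j}F_j\,dt\Big)_j\Big\|_{\ell^{\bar q}(L^p(Y))}\lesssim\|F\|_{\mathcal V}.\tag{12}$$
In the Besov case these follow from Fubini's theorem and Hölder's inequality, for all $1\le p\le\infty$.

In the Triebel–Lizorkin case we use Hardy's inequality in the form
$$\Big\|\sum_jc_jh_j^{-1/p}\mathbf 1_{[0,h_j]}\Big\|_{L^p(0,1)}\le\Big\|\Big(\sum_{j\le k}2^{-(k-j)\lambda/p}|c_j|\Big)_k\Big\|_{\ell^p}\lesssim\|c\|_{\ell^p}.$$
The first step splits $(0,1]$ into the intervals $(h_{k+1},h_k]$, and the second is Young's inequality. Take $c_j=G_j(x)$, integrate in $x$, and use $\ell^1\subset\ell^q$ to get (11). The dual of the same inequality, with $p'$ in place of $p$, is
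$$\Big\|\Big(h_j^{1/p-1}\int_0^{h_j}H\,dt\Big)_j\Big\|_{\ell^p}\lesssim\|H\|_{L^p(0,1)}.$$
Take $H=\sup_jF_j(x,\cdot)$ and integrate in $x$ to get (12).

Each $A^\flat$ is the boundary restriction of a scaled operator $A$ built from the tangent fields $X_1,\dots,X_r$. The fundamental theorem of calculus gives
$$|A_jf_j(x,0)|\le\frac1{h_j}\int_0^{h_j}\big(|A_jf_j|+|h_jTA_jf_j|\big)(x,t)\,dt.$$
Multiply by $2^{js}h_j^{1/p}$ and apply (12). This proves the first assertion.

For the second, (10) shows that it suffices to estimate
$$(h_j\partial_t)^iA_j^\flat(L_\phi g)_j=\phi^{(i)}(t/h_j)\,A_j^\flat g_j(x).$$
The required bound is (11) with $G_j=2^{j(s-\lambda/p)}|A_j^\flat g_j|$. ∎

## 6. Proof of Theorem 1

**(a)** Fix a resolution $D$ of a function equal to $1$ near $\overline\Omega$, supported so close to $\overline\Omega$ that $\lambda$ remains constant there. Define
$$\operatorname{Tr}u=\sum_j(D_ju)|_{\partial N}.$$
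This formula does not depend on $s,p,q$. By Lemma 1(d), it gives $u|_{\partial N}$ for $u\in C_c^\infty(\Omega)$. For $s>\lambda/p$ it is the composition
$$\mathscr A^s\xrightarrow{\ D\ }\mathcal S^s\xrightarrow{\ |_{\partial N}\ }\mathcal S_\partial^{s-\lambda/p}\xrightarrow{\ \Sigma\ }\mathscr B_\partial^{s-\lambda/p},$$
which is continuous by (9) and Lemma 7. The series converges absolutely in $L^p(\partial N)$, and $\operatorname{Tr}$ is also continuous into that space.

Approximate $u\in\mathscr A^s(K)$ as in Proposition 5(b), with $\lambda/p<s'<s$ and with supports arbitrarily close to $K$. This shows that $\operatorname{Tr}u$ is supported in $K\cap\partial N$. By (9), $\operatorname{Tr}_P=\operatorname{Tr}\circ P$ has the required properties. The same approximation, with $\kappa+\lambda/p<s'<s$, proves uniqueness.

**(b)** Take $Y=\Omega\cap\partial N$. Choose $\theta\in C_c^\infty(\Omega_2\cap\partial N)$ equal to $1$ on a neighbourhood $Y_1\subset\partial N$ of $\overline{\Omega_1}\cap\partial N$. Let $D^\flat$ be a resolution of $\theta$ on the boundary, elementary on a compact set $K^\flat\subset\Omega_2\cap\partial N$. Make the collar so thin that $K^\flat\times[0,1]\subset\Omega_2$. Fix $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$, and define
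$$Q_lg(x,t)=\frac{t^l}{l!}\sum_j\chi(t/h_j)\,D_j^\flat g(x).$$

*Smooth data.* By Lemma 1(d), the series converges with all derivatives, and $Q_l:C^\infty(\Omega_2\cap\partial N)\to C_c^\infty(\Omega_2)$ is continuous. Termwise differentiation gives
$$\partial_t^kQ_lg|_{t=0}=\delta_{kl}\,\theta g.\tag{13}$$

*Distributional data.* Write the density as $\mu(x,t)\,dx\,dt$. For $\zeta\in\mathscr D_0$, the functions
$$\zeta_j(x)=\int_0^1\frac{t^l}{l!}\chi(t/h_j)\,\zeta(x,t)\,\mu(x,t)\,dt$$
form a bounded set in $C^\infty(Y)$. By Lemma 1(d) on the boundaryless manifold $\partial N$, the series $\sum_j(D_j^\flat)^\top\zeta_j$ converges in $C_c^\infty(\Omega_2\cap\partial N)$, continuously in $\zeta$. By transposition, the series for $Q_lg$ converges for every distribution $g$, and $Q_l:\mathscr D'(\Omega_2\cap\partial N)\to\mathscr D_0'$ is continuous.

*Boundedness.* Let $s\in\mathbb R$. By Lemma 1(b), $D^\flat$ is a finite sum of terms $A^\flat E^\flat$, where $E^\flat$ is elementary and $A^\flat$ has weight greater than $|s|$. The operator $A^\flat$ commutes with functions of $t$. Move it to the left and use the second formula in (10). This writes $Q_lg$ as a finite sum of terms
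$$\Sigma\,\widetilde A\,L_\phi\big((h_j^lE_j^\flat g)_j\big),\qquad\phi(\tau)=\tau^{k+l}\chi(\tau)/l!,$$
where $\widetilde A$ is a scaled operator on $N$ of weight greater than $|s|$. Each term is a composition
$$\mathscr B_\partial^{s-l\lambda-\lambda/p}\xrightarrow{\ h^lE^\flat\ }\mathcal S_\partial^{s-\lambda/p}\xrightarrow{\ L_\phi\ }\mathcal S^s\xrightarrow{\ \Sigma\widetilde A\ }\mathscr A^s(\overline{\Omega_2}).$$
By (9) and Lemma 7, this is continuous for data supported in any fixed compact subset of $\Omega_2\cap\partial N$.

*Dirichlet systems.* Apply the first formula of Lemma 6 to $P_l$ and set $t=0$. Only the term with $k=0$ survives, so for smooth $u$,
$$P_lu|_{t=0}=\sum_{i\le l}\mathsf M_{li}\big(\partial_t^iu|_{t=0}\big),\tag{14}$$
where $\mathsf M_{li}$ is a boundary operator of degree $\le(l-i)\lambda$. The diagonal entries are the nowhere vanishing functions $P_l(t^l)|_{t=0}/l!$. Solving the triangular system shows that $\mathsf M^{-1}$ is a matrix of differential operators with the same degree bounds. By (9), it is bounded on the product space in the theorem. Set
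$$\mathscr Cg=\sum_{l=0}^LQ_l(\mathsf M^{-1}g)_l.$$
This map has all the stated continuity properties.

For $g\in C_c^\infty(Y_1)^{L+1}$, equations (13) and (14) give
$$\operatorname{Tr}_{\mathbf P}\mathscr Cg=\mathsf M\,\theta\,\mathsf M^{-1}g=g.$$
If $s>L\lambda+\lambda/p$, this identity extends to the whole product space by Proposition 5(b), using continuity at an index $s'\in(L\lambda+\lambda/p,s)$. ∎

## 7. Density and extension

**Proof of Theorem 2.** To see that the trace condition is necessary, multiply the approximating functions by a cutoff in $C_c^\infty(\Omega)$ equal to $1$ near $K$, and use Theorem 1(a).

For sufficiency, put $L=-1$ in the case $s\le\lambda/p$. Choose $K\subset\Omega_1\Subset\Omega_2\Subset\Omega$. By Proposition 5(b), there are $u_J\in C_c^\infty(\Omega_1)$ tending to $u$ in $\mathscr A^s$. If $L\ge0$, replace $u_J$ by $u_J-\mathscr C\operatorname{Tr}_{\mathbf P}u_J$. These functions are smooth, have zero traces, and still tend to $u$. By (14), we may therefore assume that $u\in C_c^\infty(\Omega)$ and that $u=t^{L+1}v$ in the collar, with $v$ smooth.

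Take $\theta\in C_c^\infty(\Omega\cap\partial N)$ equal to $1$ near $\operatorname{supp}u\cap\partial N$, and use the logarithmic cutoff
$$r_J=u\,\theta(x)\,\frac1J\sum_{j=1}^J\chi(t/h_j).$$
Then $u-r_J\in C_c^\infty(\Omega\setminus\partial N)$. Moreover $r_J=v\,\Sigma L_\phi g$, where
$$\phi(\tau)=\tau^{L+1}\chi(\tau),\qquad g_j=J^{-1}h_j^{L+1}\,\theta\,\mathbf 1_{1\le j\le J}.$$
Each seminorm of $g$ in $\mathcal S_\partial^{(L+1)\lambda}$ is $O(J^{1/\bar q-1})$, which tends to zero because $\bar q>1$. Put $s_0=(L+1)\lambda+\lambda/p>0$. By Lemma 7 and (9), $r_J\to0$ in $\mathscr A^{s_0}$, and hence in $\mathscr A^s$ for all $s\le s_0$. ∎

**Proof of Theorem 3.** Use generators on $M$ and their restrictions to $N$, so that the letters on the two manifolds agree.

For $u\in\mathscr A^s_M(K)$, a resolution on $M$ and Lemma 1(b) give $u=\sum_\alpha\Sigma Z^\alpha E^\alpha u$, with words of a fixed length greater than $|s|$. Restriction of sequences is clearly continuous $\mathcal S^s_M\to\mathcal S^s_N$. Hence (9) gives the first assertion.

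For the extension, a partition of unity lets us assume that $\lambda$ is constant near $K\cap\partial N$. On $N$, take a resolution $D=\sum_{|\alpha|=R}Z^\alpha E^\alpha$ of a function equal to $1$ near $K$, elementary on a small compact neighbourhood $K'\subset U\cap N$ of $K$.

Choose the adapted frame on $M$. It gives a two-sided collar $Y\times[-1,1]\subset U$ with $Y\supset K'\cap\partial N$. Lemma 6 and (10) hold on both sides, with the same proof. Take $\theta\in C_c^\infty(Y)$ equal to $1$ near $K'\cap\partial N$.

For $f\in\mathcal S^s_N(K')$, put $g_j=\theta(x)\chi(t/h_j)f_j$, extended by zero for $t\ge1$. Define $(Sf)_j=f_j$ on $N$, and
$$(Sf)_j(x,t)=\int_2^\infty g_j\big(x,(1-\sigma)t\big)\,\varphi(\sigma)\,d\sigma\qquad(t<0),$$
with value zero elsewhere. By (5), $\int(1-\sigma)^i\varphi(\sigma)\,d\sigma=1$ for every $i\ge0$. So all derivatives match at $t=0$, and $(Sf)_j$ is smooth. Its new part is supported in $-h_j\le t\le0$.

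Applying $(h_j\partial_t)^iA_j^\flat$ to the integral applies the same operator to $g_j$ and inserts a factor $(1-\sigma)^i$. The substitution $t\mapsto(1-\sigma)t$ does not depend on $j$. Since $|1-\sigma|\ge1$, it does not increase the $\mathcal V$-norm taken with respect to $dx\,dt$. Minkowski's inequality, the Leibniz rule, and (10) on each side of the boundary therefore show that $S:\mathcal S^s_N\to\mathcal S^s_M$ is continuous.

By (9), the operator
$$\mathscr Eu=\sum_{|\alpha|=R}\Sigma Z^\alpha S(E^\alpha u)$$
is bounded $\mathscr A_N^s(K)\to\mathscr A_M^s(\overline U)$ for all $s>-R$. The restriction of $\mathscr Eu$ to $N$ is $\sum_jD_ju=u$. ∎
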